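\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\grmod}{\text{\rm--grmod}}

\begin{document}

\title[Standard Q-Koszul algebras are Q-Koszul]
{A short proof that standard Q-Koszul algebras are Q-Koszul}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parshall and Scott proved that standard Q-Koszul algebras are Q-Koszul,
deducing this from a homological description of two subcategories of the
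graded derived category. Here both results are obtained by multiplying a
projective resolution by the ideals in a heredity chain. This one step
replaces the earlier inductive construction, and it allows the first result
to be proved without derived categories. We also give short proofs of their
theorems on the generators and relations of a Q-Koszul algebra.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, and let $B=\bigoplus_{i\geq0}B_i$ be a
finite dimensional graded $k$-algebra. The subalgebra $B_0$ need not be
semisimple. Write $B\grmod$ for the category of finite dimensional
$\mathbb Z$-graded left $B$-modules, and $\hom_B$, $\ext^n_B$ for Hom and Ext
in that category. Grades are shifted by the rule $M\sh r_i=M_{i-r}$. Every
$B_0$-module is viewed as a graded $B$-module of pure grade $0$. Call a pair
$(M,N)$ of graded modules \emph{diagonal} if
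\begin{equation}\label{diag}
\ext^n_B(M,N\sh r)=0\quad\text{whenever } n\neq r.
\end{equation}
In this language, $B$ is Koszul when $B_0$ is semisimple and $(B_0,B_0)$ is
diagonal.

Many Koszul algebras in Lie theory are also quasi-hereditary; those attached
to the category $\mathcal O$ in \cite{BGS} are the best known. \'Agoston, Dlab
and Luk\'acs \cite[Thm.~1.4]{ADL} showed that a quasi-hereditary algebra is
Koszul as soon as its left and right standard modules have linear
resolutions. The graded algebras which Parshall and Scott attach to a
semisimple group in positive characteristic usually have a grade $0$ term
which is quasi-hereditary but not semisimple. This led them to the Q-Koszul
and standard Q-Koszul algebras of \cite{PS1}, \cite{PS2}; see \cite{PS3} for a
survey.

The definitions are as follows. Suppose that $B_0$ is quasi-hereditary with
poset $\Lambda$, standard modules $\Delta^0(\lambda)$ and costandard modules
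$\nabla_0(\lambda)$. Then $B$ is \emph{Q-Koszul} if
\begin{equation}\label{QK}
(\Delta^0(\lambda),\nabla_0(\mu))\ \text{ is diagonal for all }
\lambda,\mu\in\Lambda.
\end{equation}
If $B$ itself is quasi-hereditary, with standard modules $\Delta(\lambda)$ and
costandard modules $\nabla(\lambda)$, then $B_0$ is quasi-hereditary for the
same poset (see Remark~\ref{gradezero}). Such a $B$ is \emph{standard
Q-Koszul} if, for all $\lambda,\mu\in\Lambda$,
\begin{equation}\label{SQK}
\begin{cases}
\text{(a)}\quad(\Delta(\lambda),\nabla_0(\mu))\ \text{ is diagonal;}\\
\text{(b)}\quad(\Delta^0(\lambda),\nabla(\mu))\ \text{ is diagonal.}
\end{cases}
\end{equation}

The main theorem of \cite{PS2}, consisting of Theorem~3.3 and Corollary~3.4
there, characterizes two subcategories $\sE^L$ and $\sE^R$ of
$D^b(B\grmod)$ and concludes that \eqref{SQK} implies \eqref{QK}. Its proof is
modeled on \cite{CPS2}. One passes to a quotient algebra, using a full
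embedding of derived categories, and chooses a suitable morphism from a
shifted standard module to the given complex. One then checks that the cone
inherits the hypothesis, and applies a lexicographic induction on the
composition factors of the cohomology.

Part I proves the same theorem, in full, without any of these steps. A
heredity chain $\{J_i\}$ filters the bimodule $B$ with sections
$\Delta(\lambda)\otimes_k\nabla(\lambda)^*$. Thus, if $P$ is a complex of
projective modules, each section of the filtration $\{J_iP\}$ is a standard
module tensored with a complex of \emph{vector spaces}, and such a complex
splits. This is Proposition~\ref{key} in \S2. The theorem is read off from it
in \S3; see Theorem~\ref{main} and Corollary~\ref{maincor}.
Remark~\ref{direct} shows that the implication from \eqref{SQK} to \eqref{QK}
needs only the bimodule filtration and the K\"unneth formula.

The ingredients are classical. The bimodule filtration goes back to Dlab and
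Ringel \cite{DR1}. Decomposing an object by first decomposing the identity
bimodule is Beilinson's idea \cite{Be}, and Proposition~\ref{key} is a graded,
explicit form of the filtration attached to a dual pair of exceptional
sequences \cite{Bo}. (For standard and costandard modules as such a pair, see
\cite[\S2]{BB}.) That theory is not used below. The contribution of Part~I is
to observe that the filtration can be written down directly, and that it
already contains the theorem.

Part II is not needed for the main theorem. In \S4, the filtration yields the
product formula stated without proof in \cite[Rem.~4.3]{PS2}. Section~5
reproves the structure theorems \cite[Thms.~2.2, 2.3, 2.8]{PS2} for Q-Koszul
algebras, and removes a quasi-heredity hypothesis from the last of them. The
Schur algebra example and the conjectures in \cite{PS2} are not considered
here.

\bigskip
\begin{center}{\Large\bf Part I: The main theorem}\end{center}

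\section{Graded quasi-hereditary algebras}

The linear dual of a graded module $Y$ is graded by $(Y^*)_i=(Y_{-i})^*$. For
any graded algebra $B$ and any $X,Y\in B\grmod$, tensor-hom adjunction gives
a natural isomorphism
\begin{equation}\label{adj}
\hom_B(X,Y\sh r)\cong\big((Y^*\otimes_BX)_r\big)^*.
\end{equation}
Replacing $X$ by a projective resolution gives
\begin{equation}\label{tor}
\ext^n_B(X,Y\sh r)\cong\big(\Tor^B_n(Y^*,X)_r\big)^*.
\end{equation}

From now until the end of \S4, $B$ is graded and quasi-hereditary, with
irreducible modules $L(\lambda)$, $\lambda\in\Lambda$. List $\Lambda$ as
$\lambda_1,\dots,\lambda_m$, so that $\lambda_i>\lambda_j$ implies $i<j$.
Since $B_{\geq1}$ is nilpotent, there are idempotents $e_i\in B_0$ such that
$Be_i$ is the projective cover of $L(\lambda_i)$. The homogeneous ideals
$J_i=Be_1B+\dots+Be_iB$ form a chain
\[
0=J_0\subset J_1\subset\dots\subset J_m=B.
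\]
We use two basic facts from the ungraded theory \cite{CPS1}, \cite{DR2}. The
first amounts to the definition of a quasi-hereditary algebra by heredity
chains.

\begin{itemize}
\item[(Q1)] Put $\bar B=B/J_{i-1}$. Then $\bar Be_i\cong\Delta(\lambda_i)$,
$e_i\bar B\cong\nabla(\lambda_i)^*$ and $e_i\bar Be_i=k$. As a left module,
$J_i/J_{i-1}=\bar Be_i\bar B$ is a direct sum of copies of $\bar Be_i$.
\item[(Q2)] $B$ has finite global dimension, and $B^\op$ is quasi-hereditary
with standard modules $\nabla(\lambda)^*$ and costandard modules
$\Delta(\lambda)^*$. The space $\Ext^n_B(\Delta(\lambda),\nabla(\mu))$ is $k$
if $n=0$ and $\lambda=\mu$, and is $0$ otherwise.
\end{itemize}

The isomorphisms in (Q1) give $\Delta(\lambda)$ and $\nabla(\lambda)$ their
usual gradings, with head and socle, respectively, in grade $0$. The nonzero
map $\Delta(\lambda)\to L(\lambda)\to\nabla(\lambda)$ preserves grades. Hence,
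by (Q2), every pair $(\Delta(\lambda),\nabla(\mu))$ is diagonal.

The following lemma is well known; cf.\ \cite{DR1}.

\begin{lem}\label{bimodule}
As graded bimodules,
$J_i/J_{i-1}\cong\Delta(\lambda_i)\otimes_k\nabla(\lambda_i)^*$.
\end{lem}

\begin{proof}
Multiplication $\bar Be_i\otimes_ke_i\bar B\to\bar Be_i\bar B$ is a surjection
of graded bimodules. By (Q1), its target is $(\bar Be_i)^{\oplus d}$ for some
$d$. Multiplying on the left by $e_i$ shows that $d=\dim e_i\bar B$. So the
source and target have the same dimension.
\end{proof}

Let $\sD=D^b(B\grmod)$. For $M,N\in\sD$ and $n\in\mathbb Z$, put
$\hom^n(M,N)=\Hom_{\sD}(M,N[n])$.

\begin{prop}\label{key}
Let $P$ be a bounded complex of projective objects of $B\grmod$. Then, in
$\sD$,
\[
J_iP/J_{i-1}P\cong\bigoplus_{n,r\in\mathbb Z}
\big(\Delta(\lambda_i)\sh r[n]\big)^{\oplus d_i(n,r)},
\]
where $d_i(n,r)=\dim\hom^n(P,\nabla(\lambda_i)\sh r)$.
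\end{prop}

\begin{proof}
Put $V=\nabla(\lambda_i)^*\otimes_BP$. The terms of $P$ are projective, so
Lemma~\ref{bimodule} gives isomorphisms of complexes
\[
J_iP/J_{i-1}P\cong(J_i/J_{i-1})\otimes_BP\cong\Delta(\lambda_i)\otimes_kV.
\]
As a complex of graded vector spaces, $V$ is homotopy equivalent to its
cohomology. This is a direct sum of complexes $k\sh r[n]$, each occurring
$\dim H^{-n}(V)_r$ times. By \eqref{adj}, the dual of $H^{-n}(V)_r$ is the
$n$th cohomology of $\hom_B(P,\nabla(\lambda_i)\sh r)$, which is
$\hom^n(P,\nabla(\lambda_i)\sh r)$.
\end{proof}

\begin{rem}\label{gradezero}
The definition \eqref{SQK} presupposes the known fact that $B_0$ is
quasi-hereditary. This too is visible in Lemma~\ref{bimodule}. Put
$\Delta^0(\lambda)=\Delta(\lambda)_0$ and
$\nabla_0(\lambda)=\nabla(\lambda)_0$. The grade $0$ terms of the $J_ie_j$
filter $B_0e_j$, and the $i$th section is a sum of
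$[\nabla_0(\lambda_i):L(\lambda_j)]$ copies of $\Delta^0(\lambda_i)$. So the
top section is $\Delta^0(\lambda_j)$, and all others involve only weights
$\lambda_i>\lambda_j$. Also, the composition factors of $\Delta^0(\lambda)$
occur among those of $\Delta(\lambda)$. Thus, the $\Delta^0(\lambda)$ satisfy
the axioms for standard modules. The same argument for $B^\op$ identifies the
$\nabla_0(\lambda)$ as the costandard modules.
\end{rem}

\section{Standard Q-Koszul algebras}

For $M\in\sD$ and $a\in\mathbb Z$, write $M\{a\}=M\sh a[a]$. Let $\sE^L$ be
the smallest full subcategory of $\sD$ which contains $0$ and all
$\Delta(\lambda)\{a\}$, and is closed under extensions. The last condition
means that $X,Z\in\sE^L$ implies $Y\in\sE^L$ for every distinguished triangle
$X\to Y\to Z\to$. Define $\sE^R$ in the same way from the
$\nabla(\lambda)\{a\}$. These are the categories of \cite[\S3]{PS2}.

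Extending \eqref{diag}, a pair $(M,N)$ of objects of $\sD$ is called diagonal
if $\hom^n(M,N\sh r)=0$ for all integers $n\neq r$. For fixed $N$, this
condition on $M$ is preserved by extensions, by the long exact sequence. It is
also preserved by the shifts $\{a\}$, because
\begin{equation}\label{shift}
\hom^n(M\{a\},N\sh r)\cong\hom^{n-a}(M,N\sh{r-a}).
\end{equation}
Consequently:
\begin{equation}\label{star}
\begin{gathered}
\text{if $(\Delta(\nu),N)$ is diagonal for all $\nu\in\Lambda$,}\\
\text{then $(M,N)$ is diagonal for all $M\in\sE^L$.}
\end{gathered}
\end{equation}

\begin{thm}[{\cite[Thm.~3.3]{PS2}}]\label{main}
Let $B$ be a graded quasi-hereditary algebra, and let $M\in\sD$.

\emph{(a)} $M\in\sE^L$ if and only if, for all $\lambda,n,r$,
\[
\hom^n(M,\nabla(\lambda)\sh r)\neq0\implies n=r.
\]

\emph{(b)} $M\in\sE^R$ if and only if, for all $\lambda,n,r$,
\[
\hom^n(\Delta(\lambda)\sh r,M)\neq0\implies n=-r.
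\]
\end{thm}

\begin{proof}
(a) Necessity is \eqref{star} with $N=\nabla(\lambda)$. For sufficiency, use
finite global dimension to represent $M$ by a bounded complex $P$ of graded
projective modules. The hypothesis says that $d_i(n,r)=0$ for $n\neq r$. By
Proposition~\ref{key}, each section of
$0=J_0P\subseteq\dots\subseteq J_mP=P$ is then a finite direct sum of objects
$\Delta(\lambda_i)\{r\}$. Hence $M\in\sE^L$.

(b) Linear duality carries $\sE^R$ onto the category $\sE^L$ for $B^\op$,
since $(\nabla(\lambda)\{a\})^*\cong\nabla(\lambda)^*\{-a\}$. It also
identifies $\hom^n(\Delta(\lambda)\sh r,M)$ with
$\hom^n(M^*,\Delta(\lambda)^*\sh{-r})$. So (b) is statement (a) for $B^\op$
and $M^*$.
\end{proof}

\begin{cor}[{\cite[Cor.~3.4]{PS2}}]\label{maincor}
Every standard Q-Koszul algebra is Q-Koszul.
\end{cor}

\begin{proof}
By \eqref{SQK}(b) and Theorem~\ref{main}(a), $\Delta^0(\lambda)\in\sE^L$. By
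\eqref{SQK}(a), we may take $N=\nabla_0(\mu)$ in \eqref{star}. Thus,
$(\Delta^0(\lambda),\nabla_0(\mu))$ is diagonal.
\end{proof}

\begin{rem}\label{direct}
The corollary can also be proved from Lemma~\ref{bimodule} alone. Take graded
projective resolutions $P\to\Delta^0(\lambda)$ and $Q\to\nabla_0(\mu)^*$ of
left and right modules, respectively. The complex $Q\otimes_BP$ is filtered by
the subcomplexes $Q\otimes_BJ_i\otimes_BP$, with sections
\[
\big(Q\otimes_B\Delta(\lambda_i)\big)\otimes_k
\big(\nabla(\lambda_i)^*\otimes_BP\big).
\]
By \eqref{tor}, the two conditions in \eqref{SQK} say that, for each of the
two tensor factors and every $n$, the homology $H_n$ lies in grade $n$. By the
K\"unneth formula, the same is true of each section, hence of $Q\otimes_BP$.
By \eqref{tor} again, this is \eqref{QK}.
\end{rem}

\bigskip
\begin{center}{\Large\bf Part II: Further results}\end{center}

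\section{Ext-groups}

For $M,N\in\sD$, put $\Ext^n_B(M,N)=\bigoplus_r\hom^n(M,N\sh r)$. For modules,
this is the usual ungraded Ext-group. The formula below is stated for standard
Q-Koszul algebras in \cite[Rem.~4.3]{PS2}. Formulas of this type originate in
\cite{CPS2}.

\begin{prop}
Let $B$ be graded and quasi-hereditary. If $M\in\sE^L$ and $N\in\sE^R$, then
\[
\dim\Ext^n_B(M,N)=\sum_{\nu\in\Lambda}\ \sum_{a+b=n}
\dim\Ext^a_B(M,\nabla(\nu))\cdot\dim\Ext^b_B(\Delta(\nu),N).
\]
\end{prop}

\begin{proof}
By Theorem~\ref{main}(b) and \eqref{star}, $(X,N)$ is diagonal for every
$X\in\sE^L$. So $\Ext^n_B(X,N)=\hom^n(X,N\sh n)$, while
$\hom^{n\pm1}(X,N\sh n)=0$. Therefore $\dim\Ext^n_B(-,N)$ is additive on
distinguished triangles with terms in $\sE^L$. Apply this to the filtration in
the proof of Theorem~\ref{main}(a). Its $i$th section contains
$\Delta(\lambda_i)\{a\}$ exactly
$d_i(a,a)=\dim\Ext^a_B(M,\nabla(\lambda_i))$ times. By \eqref{shift}, each
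copy contributes $\dim\Ext^{n-a}_B(\Delta(\lambda_i),N)$.
\end{proof}

\section{Q-Koszul algebras}

In this section, $A$ is a finite dimensional graded algebra such that $R=A_0$
is quasi-hereditary; $A$ itself need not be. Following \cite{PS2}, $A$ is
\emph{$n$-Q-Koszul} if
$\ext^i_A(\Delta^0(\lambda),\nabla_0(\mu)\sh j)=0$ whenever $i\leq n$ and
$j\neq i$. The algebra $R$ is filtered by modules $\Delta^0(\lambda)$ on the
left, and by modules $\nabla_0(\mu)^*$ on the right. So, by \eqref{tor}, an
$n$-Q-Koszul algebra satisfies:
\begin{equation}\label{pure}
\Tor^A_i(R,R)\ \text{ lies in grade $i$, for all } i\leq n.
\end{equation}
Put $I=A_{\geq1}$. The exact sequence $0\to I\to A\to R\to0$ gives
isomorphisms of graded $R$-bimodules
\begin{equation}\label{low}
\begin{aligned}
\Tor^A_1(R,R)&\cong I/I^2,\\
\Tor^A_2(R,R)&\cong\Tor^A_1(R,I)\cong\ker(I\otimes_AI\to I).
\end{aligned}
\end{equation}
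It is classical that these groups record generators and relations; see
\cite[Ch.~1]{PP} for $R=k$, and \cite[\S2]{Pos} for other base rings. The
argument is included because $A$ need not be flat over $R$.

Let $T$ be the tensor algebra of $A_1$ over $R$, let $T_+=T_{\geq1}$, and let
$K$ be the kernel of the natural map $T\to A$. Then $K\subseteq T_{\geq2}$,
and $W_2:=K_2$ is the kernel of $A_1\otimes_RA_1\to A_2$.

\begin{thm}[{\cite[Thms.~2.2, 2.3(a),(b)]{PS2}}]\label{quad}
\emph{(a)} If $A$ is $1$-Q-Koszul, then $A_0$ and $A_1$ generate $A$.

\emph{(b)} If $A$ is $2$-Q-Koszul, then $A\cong T/TW_2T$, that is, $A$ is
quadratic. Moreover, $W_2$ generates the kernel of $A\otimes_RA_1\to I$ as a
left $A$-module, and that of $A_1\otimes_RA\to I$ as a right $A$-module.
\end{thm}

\begin{proof}
(a) By \eqref{pure} and \eqref{low}, $A_j\subseteq I^2$ for all $j\geq2$. Now
use induction on $j$.

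(b) By (a), $A=T/K$ and $I=T_+/K$. Since $T_+\cong A_1\otimes_RT$,
multiplication identifies $T_+\otimes_TT_+$ with $T_{\geq2}$. Hence
$I\otimes_AI\cong T_{\geq2}/(KT_++T_+K)$, and \eqref{low} becomes
\begin{equation}\label{relations}
\Tor^A_2(R,R)\cong K/(KT_++T_+K).
\end{equation}
This lies in grade $2$ by \eqref{pure}, so $K=TW_2T$ by induction on the
grade. In particular, $K=TW_2+KT_+$. Now $A\otimes_RA_1\cong T_+/KT_+$, and
the kernel of its map to $I$ is $K/KT_+$. This kernel is therefore generated
by $W_2$ on the left. The other side is symmetric.
\end{proof}

Say that an $R$-bimodule has a \emph{standard filtration} if it has a
filtration with sections of the form
$\Delta^0(\lambda)\otimes_k\nabla_0(\mu)^*$. These are the standard modules
of $S=R\otimes_kR^\op$, which is quasi-hereditary with costandard modules
$\Hom_k(\Delta^0(\lambda),\nabla_0(\mu))$; see \cite{W}. By the usual
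criterion \cite{DR2}, an $S$-module $H$ has a standard filtration if and only
if $\Ext^1_S(H,U)=0$ for every costandard $S$-module $U$.

\begin{thm}\label{filt}
If $A$ is $(n+1)$-Q-Koszul, then the $R$-bimodule $H=\Tor^A_n(R,R)$ has a
standard filtration.
\end{thm}

\begin{proof}
Choose a resolution $F\to A$ by graded projective $A$-bimodules. For any
graded left module $X$, the complex $F\otimes_AX$ is a projective resolution
of $X$. Let $E$ be the part of $R\otimes_AF\otimes_AR$ in grade $n$. It is a
complex of projective $S$-modules with $H_i(E)=\Tor^A_i(R,R)_n$. By
\eqref{pure}, $H_n(E)=H$, and $H_i(E)=0$ for all other $i\leq n+1$.

Since $E$ is exact below degree $n$, we may split off a contractible summand
and assume that it vanishes below degree $n$. Then
$E_{n+2}\to E_{n+1}\to E_n\to H\to0$ begins a projective resolution of $H$.
For $U=\Hom_k(\Delta^0(\lambda),\nabla_0(\mu))$, adjunction gives
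\begin{align*}
\Ext^1_S(H,U)
&\cong H^{n+1}\Hom_R\big(E\otimes_R\Delta^0(\lambda),\nabla_0(\mu)\big)\\
&\cong H^{n+1}\hom_A\big(F\otimes_A\Delta^0(\lambda),\nabla_0(\mu)\sh n\big)\\
&\cong\ext^{n+1}_A\big(\Delta^0(\lambda),\nabla_0(\mu)\sh n\big)=0.\qedhere
\end{align*}
\end{proof}

The next corollary contains \cite[Thms.~2.3(c), 2.8]{PS2}. In the second of
those theorems, $A$ was also required to be quasi-hereditary.

\begin{cor}\label{last}
\emph{(a)} If $A$ is $2$-Q-Koszul, then the bimodules $A_1$ and
$A_1\otimes_RA_1$ have standard filtrations. In particular, $A_1$ is filtered
by standard modules as a left and as a right $R$-module.

\emph{(b)} If $A$ is $3$-Q-Koszul, then the bimodule $W_2$ has a standard
filtration.
\end{cor}

\begin{proof}
By \eqref{pure}, \eqref{low} and \eqref{relations}, $\Tor^A_1(R,R)\cong A_1$
and $\Tor^A_2(R,R)\cong W_2$. So Theorem~\ref{filt} applies to $A_1$ in (a)
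and to $W_2$ in (b). By (Q2) and \eqref{tor} for $R$, the groups
$\Tor^R_i(\nabla_0(\mu)^*,\Delta^0(\lambda'))$ vanish for $i>0$. Hence
$A_1\otimes_RA_1$ has a filtration with sections
\[
\Delta^0(\lambda)\otimes_k
\big(\nabla_0(\mu)^*\otimes_R\Delta^0(\lambda')\big)
\otimes_k\nabla_0(\mu')^*,
\]
in which the middle factor is $k$ or $0$.
\end{proof}

By Corollary~\ref{maincor}, all the conclusions of Theorem~\ref{quad} and
Corollary~\ref{last} hold for standard Q-Koszul algebras. This recovers
\cite[Cor.~3.5]{PS2}.

\end{document}
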